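\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\depth{\operatorname{depth}}
\newcommand{\proj}[1]{{\mathbb P}^{#1}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\pp}{{\mathfrak p}}

\begin{document}
\title[Lifting by Deforming the Multiplication]{Lifting Monomial Ideals by Deforming the Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Migliore and Nagel that a monomial
ideal $J$ in $n$ variables lifts, together with its free resolution and its
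Ext modules, to the ideal of a reduced union of linear varieties in $n+t$
variables. A single formula defines a lifting of every multigraded module, and
the resulting functor is exact by construction. When $J$ is Artinian, a general
lifting is an arithmetically Cohen-Macaulay generalized stick figure. For
non-Artinian $J$, two of the original assertions about stick figures are false
as stated. We give a counterexample and prove corrected versions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $J$ be a homogeneous ideal of $S=K[X_1,\dots,X_n]$, and let
$R=S[u_1,\dots,u_t]$. The lifting problem asks for an ideal $I\subset R$ such
that $u_1,\dots,u_t$ is a regular sequence on $R/I$ with quotient $S/J$. The
ideal $JR$ always qualifies, so the interest lies in finding an $I$ whose
scheme is reduced and has mild singularities.

For a monomial ideal and $t=1$, Hartshorne \cite{hart} and Geramita, Gregory
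and Roberts \cite{GGR} obtained reduced liftings by replacing each power of a
variable with a product of distinct linear forms. Migliore and Nagel \cite{MN}
treated arbitrary $t$. They showed that the free resolution lifts
\cite[Proposition 2.6]{MN}, that the Ext modules lift
\cite[Proposition 2.12]{MN}, and that general linear forms give a reduced union
of linear varieties, which is a generalized stick figure in the Artinian case
\cite[Theorem 3.4]{MN}. Each conclusion has its own argument. The first uses
Taylor's complex and the Buchsbaum-Eisenbud exactness criterion, the second a
change of rings and a diagram chase, and the third a Hilbert function
computation to show that lifting commutes with intersections.

Two simpler approaches are known. Bigatti, Conca and Robbiano
\cite[Section 2]{BCR} extend the replacement of monomials to a linear map,
called a distraction. They show that it is bijective and takes monomial ideals
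to ideals, and then extend it to multigraded free modules in order to carry a
resolution across. The other approach is polarization, which was developed for
modules by Bruns and Herzog \cite{BH}, Sbarra \cite{sbarra} and Yanagawa
\cite{yanagawa}. It is an exact functor that preserves free modules, and it
commutes with Ext after the order of the new variables is reversed. It takes
values over an auxiliary polynomial ring, however. To reach $R/I$ from there,
one has to prove that certain sequences of linear forms are regular on the
polarized modules (cf.\ \cite[Section 1]{CS}).

Our purpose is to derive all three conclusions from one definition. We leave
generators and relations aside, and alter the way in which the variables act on
$K[u_1,\dots,u_t]\otimes_K M$, for any multigraded module $M$. The result is
visibly a lifting of $M$, and visibly exact in $M$. Thus there is no exactness
and no regular sequence left to establish, and no auxiliary ring. Two things
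need checking, each in a few lines: the altered variables commute, and free
modules remain free. The second check is a form of the dimension count in
\cite[Proposition 2.9]{BCR}. The plan of using an exact functor, and of
reversing the order of the factors to handle Ext, is taken from the work on
polarization. What we add is the direct construction (\ref{action}), which we
have not seen elsewhere.

Section 2 contains the construction and the results on resolutions and Ext
(Theorem \ref{main}). These need no generality assumption.

In section 3 we choose the linear forms generally, and prove reducedness and
the statements on stick figures (Theorem \ref{stick}). Here we must depart from
\cite{MN}. Parts (a) and (c) of \cite[Theorem 3.4]{MN} are proved as stated,
but parts (b) and (d) are false, already for the three coordinate points of
$\proj{2}$ (Example \ref{counter}). We identify the exceptional triples of
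components in (b), and replace (d) by a necessary and sufficient condition. All
our references to \cite{MN} are to the arXiv version of July 1999.

Section 4, on which nothing earlier depends, extends the homological results to
the pseudo-liftings of \cite{MN}. These include the distractions of \cite{BCR}.

\section{Lifting Multigraded Modules: Arbitrary Lifting Matrices}

Let $K$ be any field and let $t\geq 1$. Put $S=K[X_1,\dots,X_n]$,
$T=K[u_1,\dots,u_t]$ and $R=T[X_1,\dots,X_n]$. A {\em multigraded module} is a
finitely generated $\ZZ^n$-graded $S$-module, and maps between such modules are
assumed to preserve multidegrees. We order $\ZZ^n$ componentwise and write
$|a|=a_1+\dots+a_n$.

\begin{definition}
A graded $R$-module $N$ is a {\em $t$-lifting} of a graded $S$-module $M$ if
$u_1,\dots,u_t$ is a regular sequence on $N$ and $N/(u_1,\dots,u_t)N\cong M$.
(We count $0$ as a lifting of $0$.) An ideal $I$ is a $t$-lifting of an ideal
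$J$ if $R/I$ is a $t$-lifting of $S/J$.
\end{definition}

Following \cite{MN}, a {\em lifting matrix} $A=[L_{j,i}]$ has $n$ rows, and its
$j$-th row consists of linear forms in $X_j,u_1,\dots,u_t$ in which $X_j$
actually occurs. Rescaling the entries will not change the lifted ideal, so we
write
\[
L_{j,i}=X_j-\lambda_{j,i},\qquad \lambda_{j,i}\in T_1 .
\]
We let the column index $i$ run over all of $\ZZ$, filling in any missing
columns arbitrarily. For $b\leq a$ in $\ZZ^n$, set
\begin{equation}\label{L}
L(b,a)=\prod_{j=1}^n\ \prod_{b_j<i\leq a_j}L_{j,i}.
\end{equation}
A monomial $m=X^a$ lifts to $\bar m=L(0,a)$, and a monomial ideal
$J=(m_1,\dots,m_r)$ lifts to $\bar J=(\bar m_1,\dots,\bar m_r)\subset R$.

\begin{quotation}
{\em Throughout, $J$ is a proper monomial ideal and $I=\bar J$. They define
schemes $W\subset\proj{n-1}$ and $V\subset\proj{n+t-1}$ respectively, and
$\proj{n-1}$ is identified with the subspace $u_1=\dots=u_t=0$.}
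\end{quotation}

\begin{definition}
Let $M$ be a multigraded module. We denote by $M^A$ the $T$-module
$T\otimes_K M$, on which $X_j$ acts by the $T$-linear operator
\begin{equation}\label{action}
X_j*v=X_jv+\lambda_{j,a_j+1}\,v\qquad (v\in M_a).
\end{equation}
Here $X_jv$ is the original product in $M$.
\end{definition}

These operators commute. Indeed, let $j\neq k$ and $v\in M_a$, and put
$\lambda=\lambda_{j,a_j+1}$ and $\mu=\lambda_{k,a_k+1}$. The multidegrees of
$v$ and $X_jv$ have the same $k$-th coordinate, so
\[
X_k*(X_j*v)=X_kX_jv+\mu X_jv+\lambda X_kv+\lambda\mu v,
\]
which is symmetric in $j$ and $k$. Hence $M^A$ is an $R$-module. It is graded,
with $T_d\otimes M_a$ in degree $d+|a|$.

\begin{example}
Take $n=1$ and $M=S/(X_1^3)$. In the basis $1,X_1,X_1^2$, the variable acts on
$M$ and on $M^A$ by
\[
\begin{bmatrix}0&0&0\\1&0&0\\0&1&0\end{bmatrix}
\qquad\hbox{and}\qquad
\begin{bmatrix}\lambda_{1,1}&0&0\\1&\lambda_{1,2}&0\\0&1&\lambda_{1,3}\end{bmatrix}
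\]
respectively. The second matrix has characteristic polynomial
$L_{1,1}L_{1,2}L_{1,3}$. So (\ref{action}) is the familiar deformation of a
Jordan block, performed in all the variables at once.
\end{example}

\begin{proposition}\label{functor}
\begin{itemize}
\item[(i)] $M\mapsto M^A$ is an exact functor.
\item[(ii)] $M^A$ is a $t$-lifting of $M$.
\item[(iii)] If $F$ is free, then every multihomogeneous $S$-basis of $F$ is an
$R$-basis of $F^A$. The matrix of a map between free modules is lifted entry by
entry: an entry $\gamma X^{a-b}$ with $\gamma\in K$, leading from a basis
element of multidegree $a$ to one of multidegree $b$, becomes $\gamma L(b,a)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\phi$ is $S$-linear and preserves multidegrees, then $1\otimes\phi$
commutes with the operators (\ref{action}). Since $T\otimes_K-$ is exact, (i)
follows. For (ii), $M^A$ is free over $T$, and modulo $u_1,\dots,u_t$ the
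action (\ref{action}) is the original one.

For (iii), rewrite (\ref{action}) as $L_{j,a_j+1}*v=X_jv$. Iterating gives
\begin{equation}\label{iterate}
L(b,a)*v=X^{a-b}v\qquad (v\in M_b,\ b\leq a).
\end{equation}
Let $F=Se$ be free, with $e$ of multidegree $b$. By (\ref{iterate}), the image
of the map $R(-|b|)\to F^A$, $f\mapsto f*e$, contains $F$. The map is
$T$-linear, so it is onto. Both sides have the same Hilbert function, so it is
an isomorphism. Taking direct sums proves the statement on bases, and the
statement on matrices is (\ref{iterate}).
\end{proof}

Let $A^*$ be the reversed lifting matrix, with entries $L^*_{j,i}=L_{j,1-i}$.
The products (\ref{L}) formed from $A^*$ satisfy
\begin{equation}\label{reverse}
L^*(-a,-b)=L(b,a).
\end{equation}

\begin{theorem}\label{main}
Let $A$ be any lifting matrix.
\begin{itemize}
\item[(a)] $R/I\cong (S/J)^A$, with $1$ corresponding to $1$. In particular,
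$I$ is a $t$-lifting of $J$.
\item[(b)] Let $F_\bullet$ be a multigraded free resolution of $S/J$. Replacing
each entry $\gamma X^{a-b}$ of its matrices by $\gamma L(b,a)$ gives a free
resolution of $R/I$, which is minimal if $F_\bullet$ is. In particular, $I$ and
$J$ have the same graded Betti numbers.
\item[(c)] For every $i$ we have $\Ext^i_R(R/I,R)\cong\Ext^i_S(S/J,S)^{A^*}$.
In particular, $\Ext^i_R(R/I,R)$ is a $t$-lifting of $\Ext^i_S(S/J,S)$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Proposition \ref{functor} three times. The module $S/J$ is the
cokernel of $[m_1\ \cdots\ m_r]$, so $(S/J)^A$ is the cokernel of
$[\bar m_1\ \cdots\ \bar m_r]$. This is (a).

The complex described in (b) is $F_\bullet^A$, which resolves $(S/J)^A$. Its
non-zero entries have the same degrees as those of $F_\bullet$, so minimality
is preserved.

Dualizing $F_\bullet$ transposes its matrices and negates the multidegrees of
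its basis elements. Hence (\ref{reverse}) says that the complexes
$\Hom_S(F_\bullet,S)^{A^*}$ and $\Hom_R(F^A_\bullet,R)$ have the same matrices.
An exact functor commutes with cohomology, and (c) follows.
\end{proof}

Nothing is lost in (b) by taking $F_\bullet$ multigraded. A graded free
resolution is the direct sum of the minimal one and of trivial complexes, so it
is multigraded in suitable bases.

\begin{corollary}\label{facts}
The ideal $I$ is saturated and has the same codimension and degree as $J$, and
$\depth R/I=\depth S/J+t$. The ring $R/I$ is Cohen-Macaulay if and only if
$S/J$ is. If $S/J$ is not Cohen-Macaulay, then $V$ cannot be both
equidimensional and locally Cohen-Macaulay.
\end{corollary}

\begin{proof}
Factoring out a regular sequence of $t$ linear forms lowers depth and dimension
by $t$ and preserves the degree. This gives all but the last statement. If
$S/J$ has codimension $c$ and is not Cohen-Macaulay, then
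$\Ext^i_S(S/J,S)\neq0$ for some $i>c$. By Theorem \ref{main} (c),
$\Ext^i_R(R/I,R)$ has positive dimension. So it is supported at some point of
$V$, and there $V$ is not Cohen-Macaulay of codimension $c$.
\end{proof}

\section{Unions of Linear Varieties and Stick Figures}

We turn to the components of $V$ and the way in which they meet.

\begin{definition}[cf.\ {\cite[Definition 3.3]{MN}}]
A union of linear varieties of dimension $d$ is a {\em generalized stick
figure} if any three distinct components meet in a set that is empty or has
dimension at most $d-2$. It is a generalized stick figure {\em away from $W$}
if this holds once the points of $W$ are deleted.
\end{definition}

For a general lifting matrix, \cite[Theorem 3.4 (b)]{MN} asserts that the
components of $V$ of each dimension form a generalized stick figure away from
$W$. For $J$ unmixed and not Artinian, \cite[Theorem 3.4 (d)]{MN} asserts that
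$V$ is a generalized stick figure exactly when $t\geq2$ or every primary
component of $J$ has degree at most $2$. The next example contradicts both
assertions, for every $t$ and every lifting matrix.

\begin{example}\label{counter}
The ideal $J=(X_1X_2,X_1X_3,X_2X_3)$ defines three reduced points of
$\proj{2}$. Writing $L_j=L_{j,1}$, we have
\[
I=(L_1L_2,L_1L_3,L_2L_3)=(L_1,L_2)\cap(L_1,L_3)\cap(L_2,L_3).
\]
The three components of $V$ have dimension $t$. They share the linear variety
$L_1=L_2=L_3=0$, which has dimension $t-1\geq 0$ and is disjoint from $W$.
\end{example}

We will see that this is the only kind of exception. It is ruled out in
codimension $c$ by the following condition on $J$:
\begin{itemize}
\item[$(*_c)$] No three distinct associated primes of $J$ of height $c$ have a
sum of height $c+1$.
\end{itemize}

Let $N_j$ be the largest exponent of $X_j$ in a minimal generator of $J$. We
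call $A$ {\em general} if its entries $L_{j,i}$ with $1\leq i\leq N_j$ satisfy
two conditions:
\begin{itemize}
\item[(G1)] The entries of each row are distinct.
\item[(G2)] If $t\geq2$, then any three entries of one row are linearly
independent, and so are any two entries of one row together with any two of
another.
\end{itemize}
Both follow from the condition imposed in \cite[Remark 3.2]{MN}. If $K$ is
infinite we can achieve them by choosing the $\lambda_{j,i}\in T_1$ one at a
time. Each choice has to avoid finitely many points and, if $t\geq 2$, finitely
many affine lines.

For $\sigma\subset\{1,\dots,n\}$ let $\pp_\sigma=(X_j\mid j\in\sigma)$. Fix a
minimal primary decomposition $J=\bigcap_\sigma Q_\sigma$, in which $Q_\sigma$
is generated by monomials in the variables of $\pp_\sigma$ and contains
$X_j^{N_j}$ for all $j\in\sigma$. (To get one, split the generators repeatedly
by the rule $(J',mm')=(J',m)\cap(J',m')$ for coprime monomials $m,m'$, collect
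terms with the same radical, and drop redundant ones; cf.\
\cite[Section 1.3]{HH}.) Let $B_\sigma$ be the set of exponents $a$ of the
monomials in these variables that are not in $Q_\sigma$. Then $0\in B_\sigma$,
and $|B_\sigma|$ is the degree $\deg Q_\sigma$ of $S/Q_\sigma$. For
$a\in B_\sigma$, put
\[
\wp_{\sigma,a}=(L_{j,a_j+1}\mid j\in\sigma)\subset R .
\]
This is a linear prime of height $|\sigma|$ containing no non-zero element of
$T_1$. Since $a_j+1\leq N_j$ for $j\in\sigma$, condition (G1) makes these
primes distinct.

\begin{proposition}\label{components}
If {\rm (G1)} holds, then
$I=\bigcap_\sigma\bigcap_{a\in B_\sigma}\wp_{\sigma,a}$.
\end{proposition}

\begin{proof}
Lifting the injection $S/J\to\bigoplus_\sigma S/Q_\sigma$ gives
$I=\bigcap_\sigma\bar Q_\sigma$. Now fix $\sigma$, and adjoin to $Q_\sigma$ the
monomials $X^a$, $a\in B_\sigma$, one at a time in order of decreasing degree.
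This filters $S/Q_\sigma$, with one quotient $(S/\pp_\sigma)(-a)$ for each
$a\in B_\sigma$. By Proposition \ref{functor}, the presentation
$[X_j]_{j\in\sigma}$ of that quotient lifts to $[L_{j,a_j+1}]_{j\in\sigma}$. So
$R/\bar Q_\sigma$ has a filtration whose quotients are, up to shift, the
$R/\wp_{\sigma,a}$. Its associated primes are therefore among the
$\wp_{\sigma,a}$. These are distinct and of equal height, so $R/\bar Q_\sigma$
has length one at each of them. Hence $\bar Q_\sigma$ is their intersection.
\end{proof}

\begin{theorem}\label{stick}
Let $A$ be a general lifting matrix.
\begin{itemize}
\item[(a)] $I$ is a radical $t$-lifting of $J$, and $V$ is a union of linear
varieties.
\item[(b)] Consider three distinct components of $V$ of dimension $d$ and
codimension $c$. Outside $W$ their intersection is empty or has dimension at
most $d-2$, unless their ideals are generated by three subsets of a set of
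$c+1$ entries of $A$ from different rows. If $(*_c)$ holds this exception does
not occur, so the components of dimension $d$ form a generalized stick figure
away from $W$.
\item[(c)] If $J$ is Artinian, then $V$ is an arithmetically Cohen-Macaulay
generalized stick figure.
\item[(d)] Let $J$ be unmixed of height $c<n$. For $t\geq2$, $V$ is a
generalized stick figure if and only if $(*_c)$ holds. For $t=1$, it is one if
and only if $(*_c)$ holds and $\deg Q_\sigma\leq2$ for all $\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{main} (a) and Proposition \ref{components}.

Take three distinct components of codimension $c$. Their ideals have the form
$\wp_{\sigma,a}$, with row sets $\sigma_1,\sigma_2,\sigma_3$ say. Let $E$ be
the set of all the entries of $A$ used to generate them. It meets
$\rho=|\sigma_1\cup\sigma_2\cup\sigma_3|\geq c$ rows. The differences of
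elements of $E$ lying in a common row span a subspace of $T_1$, say of
dimension $\delta$. Entries from different rows are independent modulo $T_1$,
so $E$ spans a space of dimension $\rho+\delta$. The three components meet as
required if $\rho+\delta\geq c+2$. Two cases remain.

{\em Case 1: $\rho=c+1$ and $\delta=0$.} Then $E$ consists of $c+1$ entries
from different rows, which is the exception in (b). Each of the three ideals is
now determined by its row set. So the $\sigma_k$ are distinct, and $(*_c)$
fails.

{\em Case 2: $\rho=c$.} Then the $\sigma_k$ all equal one set $\sigma$, and
$\deg Q_\sigma\geq3$. As the three ideals are distinct, $E$ contains three
entries of one row, or two entries of each of two rows. If $t\geq2$, then
$\delta\geq2$ by (G2), and the components meet as required. If $t=1$, then $E$
generates $(\pp_\sigma,u_1)$ by (G1). The intersection is then the linear
variety defined by $\pp_\sigma$ in $\proj{n-1}$, which lies in $W$.

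This proves (b), and also that the conditions in (d) are sufficient. If $J$ is
Artinian, it has only one associated prime and $W$ is empty. So (c) follows
from (b) and Corollary \ref{facts}.

It remains to see that the conditions in (d) are necessary. Since $J$ is
unmixed, every $\wp_{\sigma,a}$ defines a component of $V$, of dimension
$d=n+t-1-c\geq1$. If $\sigma_1,\sigma_2,\sigma_3$ violate $(*_c)$, then the
three primes $\wp_{\sigma_k,0}$ have a sum of height $c+1$. If $t=1$ and
$\deg Q_\sigma\geq3$, then by Case 2 the same holds for any three of the primes
$\wp_{\sigma,a}$, $a\in B_\sigma$. Either way, three components meet in
dimension $d-1\geq0$.
\end{proof}

\begin{remark}
The applications to Hilbert functions and initial ideals in
\cite[Corollaries 3.7 and 3.8]{MN} use only (a) and (c), so Example
\ref{counter} does not affect them.
\end{remark}

\section{Pseudo-Liftings}

Migliore and Nagel also allow the linear forms to involve all the variables
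\cite[Remark 2.21]{MN}. Let $R'$ be a standard graded polynomial ring over $K$.
Let $[\ell_{j,i}]$ be an $n\times N$ matrix of linear forms in $R'$, with
$N\geq\max_j N_j$, whose $n$ row products form a regular sequence. Then any $n$
entries from different rows are linearly independent, because the ideal they
generate contains the row products. The {\em pseudo-lifting} $I'\subset R'$ of
$J$ is defined like $I$, with $\ell_{j,i}$ in place of $L_{j,i}$.

We obtain $I'$ by specializing a true lifting. Take $t=nN$ variables $u_{j,i}$.
Let $A$ have entries $L_{j,i}=X_j-u_{j,i}$ for $1\leq i\leq N$, and
$L_{j,i}=L_{j,1}$ for all other $i$. Map $R$ to $R'$ by $X_j\mapsto0$ and
$u_{j,i}\mapsto-\ell_{j,i}$, so that $R/I\otimes_RR'=R'/I'$.

\begin{proposition}
If $F_\bullet$ is the minimal multigraded free resolution of $S/J$, then
$F_\bullet^A\otimes_RR'$ is the minimal free resolution of $R'/I'$. Moreover,
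\[
\Ext^i_{R'}(R'/I',R')\cong\Ext^i_S(S/J,S)^{A^*}\otimes_RR',
\]
and this module has the same graded Betti numbers as $\Ext^i_S(S/J,S)$.
\end{proposition}

\begin{proof}
We claim that $\Tor_k^R(M^A,R')=0$ for all $k>0$ and all multigraded $M$. If
$M=K(-a)$, then $M^A$ is a shift of $R/(L_{1,a_1+1},\dots,L_{n,a_n+1})$. These
$n$ forms stay independent in $R'$, so their Koszul complex stays acyclic, and
the claim holds. By Proposition \ref{functor} (i), it then holds for every $M$
of finite length. In general, let $M_{\geq s}$ be the part of $M$ of total
degree at least $s$. Since $M/M_{\geq s}$ has finite length,
$\Tor_k^R(M^A,R')$ is a quotient of $\Tor_k^R((M_{\geq s})^A,R')$, which
vanishes in degrees below $s$. As $s$ is arbitrary, the claim follows.

The same argument applies to $A^*$. Hence the functors
$M\mapsto M^A\otimes_RR'$ and $M\mapsto M^{A^*}\otimes_RR'$ are exact. They
preserve free modules and the degrees of matrix entries, so they preserve
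minimal free resolutions. The formula for Ext now follows from (\ref{reverse}),
as in the proof of Theorem \ref{main} (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} A.M.\ Bigatti, A.\ Conca and L.\ Robbiano, {\em Generic initial
ideals and distractions}, Comm.\ Algebra {\bf 33} (2005), 1709--1732;
arXiv:math/0308004.

\bibitem{BH} W.\ Bruns and J.\ Herzog, {\em On multigraded resolutions}, Math.\
Proc.\ Cambridge Philos.\ Soc.\ {\bf 118} (1995), 245--257.

\bibitem{CS} G.\ Caviglia and E.\ Sbarra, {\em Distractions of Shakin rings},
arXiv:1308.4659.

\bibitem{GGR} A.V.\ Geramita, D.\ Gregory and L.\ Roberts, {\em Monomial ideals
and points in projective space}, J.\ Pure Appl.\ Algebra {\bf 40} (1986),
33--62.

\bibitem{hart} R.\ Hartshorne, {\em Connectedness of the Hilbert scheme},
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ {\bf 29} (1966), 261--304.

\bibitem{HH} J.\ Herzog and T.\ Hibi, ``Monomial Ideals,'' Graduate Texts in
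Mathematics 260, Springer-Verlag (2011).

\bibitem{MN} J.\ Migliore and U.\ Nagel, {\em Lifting monomial ideals}, Comm.\
Algebra {\bf 28} (2000), 5679--5701; arXiv:math/9907045.

\bibitem{sbarra} E.\ Sbarra, {\em Upper bounds for local cohomology for rings
with given Hilbert function}, Comm.\ Algebra {\bf 29} (2001), 5383--5409.

\bibitem{yanagawa} K.\ Yanagawa, {\em Sliding functor and polarization functor
for multigraded modules}, arXiv:1010.4112.

\end{thebibliography}
\end{document}
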